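\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\HH}{H}

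\begin{document}

\title{On the vanishing of a single self-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the rigid Burch modules over an arbitrary commutative Noetherian local ring, and prove that the ring is regular if $\Ext^2(M,M)=0$ for some Burch module $M$. If $M$ has finite projective dimension on the punctured spectrum, the same conclusion follows from $\Ext^n(M,M)=0$ for any one $n\geq 3$, unless $n$ is odd and the ring is a hypersurface of odd dimension. This exception occurs in every odd dimension. We also prove the Huneke--Wiegand conjecture for the one-dimensional complete intersections, of any codimension, that deform a truncated polynomial algebra.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $R$ is a commutative Noetherian local ring, $\fm$ is its maximal ideal, $k=R/\fm$, and all $R$-modules are finitely generated. A module $M$ is \emph{rigid} when $\Ext^1_R(M,M)=0$. It has \emph{rank} $r$ when $M_\fp$ is free of rank $r$ for each associated prime $\fp$ of $R$. We call $R$ a \emph{hypersurface} when its completion is the quotient of a regular local ring by a principal ideal.

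Much of the work on rigid modules goes back to the following conjecture \cite[p.~473]{HW}.

\begin{conj}[Huneke--Wiegand]\label{HWC}
Over a Gorenstein local ring of dimension one, every rigid torsion-free module with rank is free.
\end{conj}

In this generality the conjecture has been disproved by Pham \cite{Ph} and by Christensen, Gerko and Iyengar \cite{CGI}. The problem is now to find the modules and the rings for which it holds. We address both, starting with modules.

Following Dao, Kobayashi and Takahashi \cite{DKT} and Dey and Kobayashi \cite{DK}, a module $M$ is \emph{Burch} if $\fm(M:_T\fm)\nsubseteq \fm M$ for some module $T$ containing $M$. A \emph{Burch ideal} is an ideal with this property for $T=R$. For instance, every nonzero module of the form $\fm N$ is Burch. Celikbas, Dey, Kobayashi, Matsui and Sadeghi settled the conjecture for this class.

\begin{chunk}[{\cite[Theorem 1.2]{CDKMS}}]\label{old}
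If a rigid Burch module is torsion-free and has rank, then it is free and $R$ is regular of dimension at most one.
\end{chunk}

Our first theorem removes both hypotheses from \ref{old}.

\begin{thm}\label{thm1}
A rigid $R$-module $M$ is Burch if and only if it has a direct summand $R/\fp$, where $\fp$ is a prime ideal such that $R/\fp$ is a discrete valuation ring. In that case $R_\fp$ is a field and $M/\fp M$ is free over $R/\fp$. If moreover $M$ has rank, then $R$ is a discrete valuation ring and $M$ is free.
\end{thm}

In higher degrees, it is known that $R$ is regular if $\Ext^n_R(M,M)=\Ext^{n+1}_R(M,M)=0$ for some Burch module $M$ and some $n\geq1$; see \cite[3.16]{DK} and \cite[5.1]{GS}. One vanishing is enough for integrally closed $\fm$-primary ideals \cite{ZCGS}, by way of Tor-rigidity. Dey, Ghosh and Samanta \cite{DGS} studied the asymptotic growth of Ext for Burch modules of finite projective dimension on the punctured spectrum. Our main result treats a single Ext module in an arbitrary degree.

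\begin{thm}\label{thm2}
Let $M$ be a Burch $R$-module such that $\Ext^n_R(M,M)=0$ for some $n\geq 2$. If $n\geq3$, assume that $\pd_{R_\fp}(M_\fp)<\infty$ for all primes $\fp\neq\fm$. Then one of the following holds:
\begin{enumerate}[\rm(i)]
\item $R$ is regular.
\item $n$ is odd and $R$ is a hypersurface of odd dimension.
\end{enumerate}
\end{thm}

Alternative (ii) cannot be omitted, even for ideals in normal domains. Over any field $k$, the ideal $I=(u^2,v^2,tuv)$ of $R=k[\![t,u,v,w]\!]/(u^2-ut^2-vw)$ is Burch, and $\Ext^n_R(I,I)=0$ for every odd $n\geq 3$; see Example \ref{eg3}. Example \ref{egd} gives similar modules over isolated singularities of each odd dimension. On the other hand, the exception disappears in the setting of Conjecture \ref{HWC}, and for $\fm$-primary ideals in equal characteristic.

\begin{cor}\label{cor}
Let $M$ be a Burch $R$-module such that $\Ext^n_R(M,M)=0$ for some $n\geq1$. Then $R$ is regular in each of the following cases:
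\begin{enumerate}[\rm(i)]
\item $\dim(R)\leq 1$ and $M$ has rank.
\item $n\geq 2$, $R$ contains a field, and $M$ is an $\fm$-primary ideal.
\end{enumerate}
\end{cor}

We turn to rings. Conjecture \ref{HWC} is recorded in \cite{CGI} as open for complete intersections. It is known over hypersurfaces \cite[3.1]{HW}, for ideals in equicharacteristic Gorenstein domains of embedding dimension three \cite{CGI}, and for two-generated monomial ideals in complete intersection numerical semigroup rings \cite{GL}. Our last theorem applies to all modules over a class of complete intersections of arbitrary codimension. The class contains every ring $k[\![t,y_1,\dots,y_c]\!]/(y_1^{a_1}-tg_1,\dots,y_c^{a_c}-tg_c)$, where $a_i\geq 1$ and the $g_i$ are arbitrary power series.

\begin{thm}\label{thm3}
Assume there is a non zero-divisor $x\in\fm$ such that
\[R/xR\cong k[y_1,\dots,y_c]/(y_1^{a_1},\dots,y_c^{a_c}).\]
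Then every rigid torsion-free $R$-module with rank is free.
\end{thm}

Two questions are left open. We do not know whether the hypothesis on the punctured spectrum in Theorem \ref{thm2} is needed for $n\geq 3$, and we do not settle Conjecture \ref{HWC} for all complete intersections.

\section{Proof of Theorem \ref{thm1}}

We first attach to a Burch module a few maps that are used in this section and the next. Elements of Ext are viewed as morphisms in the derived category, and products are compositions. We write $U=\Ext_R(k,k)$ for the Yoneda algebra.

\begin{chunk}\label{data}
Let $M$ be Burch. There are $T\supseteq M$, $t\in T$ and $x\in\fm$ with $\fm t\subseteq M$ and $xt\notin\fm M$. Note that $t\notin M$ and $x\notin\fm^2$. Replacing $T$ by $M+Rt$, we get an exact sequence
\[0\to M\to T\xrightarrow{\ \pi\ }k\to 0,\qquad \pi(t)=1.\]
Let $\theta\in\Ext^1_R(k,M)$ be its class. Choose $g\colon M\to k$ with $g(xt)=1$, and let $\mu\colon T\to M$ be multiplication by $x$. Then
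\[g\mu=\pi\qquad\text{and}\qquad \xi:=g\theta\neq0\ \text{ in } U^1.\]
The second assertion holds because $g$ does not extend to $T$: an extension would kill $xt$. These data persist under completion, so $\widehat M$ is Burch over $\widehat R$.
\end{chunk}

The Yoneda algebra was used by Avramov \cite{Av} to bound the Betti numbers of such modules. We use it to produce self-extensions.

\begin{chunk}\label{lift}
For each $j\geq0$ set
\[U_M^j=\{\alpha\in U^j:\ \theta\alpha g=0\text{ in }\Ext^{j+1}_R(M,M)\}.\]
If $\alpha\in U^j_M$, the long exact sequence of Ext gives an $h\in\Ext^j_R(M,T)$ with $\pi h=\alpha g$. Thus
\[\varphi_\alpha:=\mu h\in\Ext^j_R(M,M)\qquad\text{satisfies}\qquad g\varphi_\alpha=\alpha g.\]
For $\alpha\in U^i_M$ and $\beta\in U^j_M$ we get $\theta\alpha\beta g=\theta\alpha g\varphi_\beta=0$. Hence $U^i_MU^j_M\subseteq U^{i+j}_M$.
\end{chunk}

The next proof follows \cite[Section 2]{CDKMS} in using rigidity to split off a cyclic summand. Working with $T$ instead of $M/xM$ avoids any assumption on depth.

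\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose $M\cong V\oplus N$, where $V=R/\fp$ is a discrete valuation ring. Then $M\cong \fm V\oplus N$, which is a Burch submodule of $V\oplus N$.

Conversely, let $M$ be Burch and rigid, and assume first that $R$ is complete. As $1\in U^0_M$, there is an $h\colon M\to T$ such that $\varphi=\mu h$ satisfies $g\varphi=g$. Moreover
\begin{equation}\label{e1}
\varphi(M)\subseteq R(xt)+xM\qquad\text{and}\qquad \fm\varphi(M)\subseteq x\fm T\subseteq xM.
\end{equation}
The finite $R$-algebra $R[\varphi]$ is a product of local rings. So $M=M_0\oplus M_1$, where $\varphi$ preserves both summands, is bijective on $M_1$, and is nilpotent on $M_0/\fm M_0$. Since $g=g\varphi^i$ for all $i$, we have $g(M_0)=0$, and therefore $M_1\neq0$. Let $\sigma\colon M\to M_1$ be the projection. Applying $\sigma$ to \eqref{e1} gives
\[M_1=R\sigma(xt)+xM_1\qquad\text{and}\qquad\fm M_1=xM_1.\]
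Hence $M_1\cong R/J$ with $\fm=(x)+J$, and the map $\fm\to M_1$, $y\mapsto\sigma(yt)$, is surjective.

Rigidity gives $\Hom_R(J,R/J)\cong\Ext^1_R(R/J,R/J)=0$. If $R/J$ had finite length, this would force $J=0$, and the Artinian ring $R$ would be a quotient of $\fm$, which is absurd. So $V=R/J$ has positive dimension and a principal maximal ideal; it is a discrete valuation ring. As $\Ext^1_R(M,V)=0$, the map $\Hom_R(M,V)\to\Hom_R(M,k)$ is onto. Thus the rank of the $V$-module $M/JM$ is at least its minimal number of generators, and $M/JM$ is free.

For general $R$, we have found a prime $\fq$ of $\widehat R$ such that $\widehat R/\fq$ is a discrete valuation ring, is a direct summand of $\widehat M$, and $\widehat M/\fq\widehat M$ is free over $\widehat R/\fq$. Put $\fp=\fq\cap R$. The rank of $M/\fp M$ over the domain $R/\fp$ equals that of $\widehat M/\fq\widehat M$ over $\widehat R/\fq$, which is the minimal number of generators of $M$. So $M/\fp M$ is free over $R/\fp$. Consequently $\widehat R/\fq$ is a nonzero direct summand of a free $\widehat R/\fp\widehat R$-module, whence $\fq=\fp\widehat R$ and $R/\fp$ is a discrete valuation ring. The composition map
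\[\Hom_R(M,R/\fp)\otimes_R\Hom_R(R/\fp,M)\to R/\fp\]
is onto because its completion is. As $R/\fp$ is local, it is a direct summand of $M$. Localizing the equality $\Hom_R(\fp,R/\fp)=0$ at $\fp$ shows that $R_\fp$ is a field.

Finally, let $M$ have rank $r$. Since $\fp$ is an associated prime of $R$, we get $M/\fp M\cong(R/\fp)^r$. So $M$ is generated by $r$ elements, and hence is free. Then its summand $R/\fp$ is free, that is, $\fp=0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

If $\Ext^n_R(M,M)=0$, then by \ref{lift} one has $\theta\alpha g=0$ whenever $\alpha$ is a product of elements of $U^{n-1}$. We find two obstructions to this: a trace, which controls parities, and a Hilbert function, which controls the number of equations of $R$. Both are computed over a Koszul complex.

\begin{chunk}\label{setup}
Until the end of the proof of Theorem \ref{thm2}, $R$ is complete and not regular, and $M$ is a Burch module with the data of \ref{data}. Write $R=Q/(f_1,\dots,f_c)$, where $(Q,\fn)$ is a regular local ring of dimension $e$, and $f_1,\dots,f_c\in\fn^2$ minimally generate the ideal. Then $c\geq1$ and $d:=\dim(R)\leq e-1$. Let $K$ be the Koszul DG algebra over $Q$ with generators $\tau_i$ and $\partial\tau_i=f_i$. Through $K\to R$, each $R$-module is a DG $K$-module. Set $S=Q[\chi_1,\dots,\chi_c]$, with each $\chi_i$ of cohomological degree $2$.
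\end{chunk}

\begin{chunk}[{\cite[Sections 2 and 3]{AB2}; see also \cite[Section 3]{Po}}]\label{model}
Call a DG $K$-module \emph{finite} if its underlying complex is a bounded complex of finitely generated free $Q$-modules. Since $Q$ is regular, every $R$-module has a finite resolution over $K$ in this sense. For finite $F$ and $G$ put
\[C(F,G)=S\otimes_Q\Hom_Q(F,G),\]
with differential the graded commutator with $\partial+\sum_i\chi_i\tau_i$. Then $\HH(C(F,G))\cong\Ext_K(F,G)$. In particular this is a finitely generated $S$-module.

Indeed, $C(F,G)=\Hom_K(P(F),G)$, where $P(F)=K\otimes_QS^\vee\otimes_QF$ is the universal semifree resolution of $F$ and $S^\vee$ is the graded $Q$-dual of $S$. An element of $C(F,G)$ defines a $K$-linear map $P(F)\to P(G)$ through the last two factors, compatibly with differentials and composition. So composition in $C(-,-)$, which is $S$-bilinear, induces the Yoneda product. Setting all $\chi_i=0$ induces the restriction map $\Ext_K\to\Ext_Q$.
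\end{chunk}

\begin{chunk}\label{E}
Set $E=\Ext_K(k,k)$. Let $\Lambda=\Ext_Q(k,k)$, an exterior algebra on $e$ generators of degree one. The Koszul complex $G$ on a regular system of parameters of $Q$ is a finite resolution of $k$ over $K$, with $\tau_iG\subseteq\fn G$ because $f_i\in\fn^2$. So $S\otimes_Q\Hom_Q(G,k)$, which computes $E$, has zero differential. Hence $E$ is free over $k[\chi_1,\dots,\chi_c]$ and $E/(\chi_1,\dots,\chi_c)E=\Lambda$. We record two consequences.
\begin{enumerate}[\rm(i)]
\item The algebra $E$ is generated by $E^1$ and the central elements $\chi_i$, and its Hilbert series is $(1+z)^e/(1-z^2)^c$. In particular $E^{js}=(E^s)^j$ whenever $s\geq2$ is even and $j\geq1$.
\item The restriction map $\rho\colon U\to E$ is surjective, and is bijective in degree one.
\end{enumerate}
To see (ii), note that $K\to R$ is bijective on $\HH_0$, so $\HH_0(R\otimes^{\mathbf L}_Kk)=k$ and $\HH_1(R\otimes^{\mathbf L}_Kk)=0$. Therefore $\rho$ is bijective in degree one and injective in degree two. Since $\dim_kU^2=\binom e2+c=\dim_kE^2$ by \cite[2.3.2]{BH}, the claim follows from (i).
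\end{chunk}

The first obstruction is modeled on the trace maps for matrix factorizations; compare \cite{Mu}.

\begin{prop}\label{trace}
Assume $\pd_{R_\fp}(M_\fp)<\infty$ for all $\fp\neq\fm$. Let $\alpha\in U^j$ with $j\geq d$. Suppose $\rho(\alpha\xi)=\chi_1^N\omega$, where $N\geq 0$ and $\omega\in E^e$ has nonzero image in $\Lambda^e$. Then $\theta\alpha g\neq0$.
\end{prop}

\begin{proof}
Let $\Gamma(-)$ denote the tensor product over $Q$ with the \v Cech complex on a set of generators of $\fn$. The map $\Gamma X\to X$ is a quasi-isomorphism when $\HH(X)$ is $\fn$-torsion. So $\alpha g$ determines a class $v\in\HH^j(\Gamma\RHom_R(M,k))$, and $\theta\alpha g$ is the image of $\theta v$ under
\begin{equation}\label{e2}
\HH^{j+1}(\Gamma\RHom_R(M,M))\to\Ext^{j+1}_R(M,M).
\end{equation}
This is an edge map of the spectral sequence with second page $\HH^a_\fm(\Ext^b_R(M,M))$. If such a term is nonzero and $a\geq1$, then the support of $\Ext^b_R(M,M)$ contains a prime $\fp$ with $\dim(R/\fp)\geq a$, and so $b\leq\pd_{R_\fp}(M_\fp)\leq d-a$. As $j+1>d$, the map \eqref{e2} is injective. It therefore suffices to show that $\theta v$ is nonzero, and we may check this after restricting to $K$.

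Let $F$ be a finite resolution of $M$ over $K$, and let $G$ be as in \ref{E}. Extend the supertrace on $\End_Q(F)$ to an $S$-linear map $\str\colon C(F,F)\to S$. It kills graded commutators, so it is a chain map when $S$ has the zero differential. It induces an $S$-linear map
\[\tr_F\colon\HH(\Gamma C(F,F))\to\HH(\Gamma S)=\HH^e_\fn(Q)\otimes_QS.\]
In the same way we get a map $\tr_G$ on $\HH(\Gamma C(G,G))=E$. Represent $\theta$ by a cocycle in $C(G,F)$ and $v$ by a cocycle in $\Gamma C(F,G)$. The class of $v\theta$ in $E$ is $\rho(\alpha g\theta)=\chi_1^N\omega$. The cyclic property of the supertrace gives
\[\tr_F(\theta v)=\pm\tr_G(v\theta)=\pm\chi_1^N\tr_G(\omega).\]
Setting all $\chi_i=0$ shows that $\tr_G(\omega)\in\HH^e_\fn(Q)$ is the value, on the image of $\omega$, of the map
\[\Lambda^e=\HH^e(\Gamma\End_Q(G))\to\HH^e_\fn(Q)\]
induced by the supertrace. This map is injective. Indeed, put $X=\End_Q(G)$ and $X^*=\Hom_Q(X,Q)$. Local duality gives $\HH^e(\Gamma X)\cong\Hom_Q(\HH^0(X^*),\HH^e_\fn(Q))$. Under the self-duality $X^*\cong X$ the supertrace corresponds to the identity of $G$, so it generates $\HH^0(X^*)\cong k$. Hence $\tr_G(\omega)\neq0$, and $\theta v\neq 0$.
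\end{proof}

The second obstruction uses a derived form of the observation \cite[3.6]{DK} that $k$ splits off $M/xM$.

\begin{prop}\label{count}
Assume $\pd_{R_\fp}(M_\fp)<\infty$ for all $\fp\neq\fm$. If $U^s_M=U^s$ for some even $s\geq2$, then $c=1$.
\end{prop}

\begin{proof}
Suppose $c\geq2$, so that $e\geq2$. Lift $x$ to an element of $\fn\setminus\fn^2$, again called $x$. Then $\ov K=K/xK$ is the Koszul complex, over the regular ring $Q/xQ$, on $c$ elements of the square of the maximal ideal. As in \ref{E}(i), the algebra $\ov E=\Ext_{\ov K}(k,k)$ has Hilbert series $(1+z)^{e-1}/(1-z^2)^c$.

Let $F$ be a finite resolution of $M$ over $K$, and set $\ov F=F/xF$. Put
\[B=\HH(C(F,F))=\Ext_K(M,M),\qquad \ov B=\HH\big(C(F,F)/xC(F,F)\big)=\Ext_{\ov K}(\ov F,\ov F).\]
With $Z=(0:_Bx)$, there are exact sequences
\begin{equation}\label{e3}
0\to(B/xB)^j\to\ov B^j\to Z^{j+1}\to0.
\end{equation}
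The first map is a homomorphism of algebras, and the second commutes with left and right multiplication by elements of $B$ of even degree.

\emph{Step 1: $k$ is a direct summand of $\ov F$.} Let $K(x)$ be the Koszul complex on $x$ over $Q$. We identify the derived categories of $K\otimes_QK(x)$ and $\ov K$ along the natural quasi-isomorphism. Then $\ov F$ becomes $M\otimes_QK(x)$, that is, the complex $M\xrightarrow{x}M$. Let $L$ be the complex $M\hookrightarrow T$ in homological degrees $1$ and $0$. It is a DG module over $K\otimes_QK(x)$, with the generator of $K(x)$ acting by $\mu$, and $\pi\colon L\to k$ is a quasi-isomorphism. The identity of $M$ in degree $1$ and $\mu$ in degree $0$ define a morphism $L\to M\otimes_QK(x)$, and $g$ defines a morphism $M\otimes_QK(x)\to k$. Their composite is $g\mu=\pi$. We thus have morphisms $i\colon k\to\ov F$ and $p\colon\ov F\to k$ over $\ov K$ with $pi=1$. If $\iota\colon M\to\ov F$ is the natural map, then over $K$ we have
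\[p\iota=g\qquad\text{and}\qquad i\pi=\iota\mu.\]
The element $\varepsilon=ip\in\ov B^0$ is idempotent, and $\varepsilon\ov B\varepsilon=i\ov Ep\cong\ov E$.

\emph{Step 2: if $q>d$ is a multiple of $s$, each element of $\varepsilon\ov B^q\varepsilon$ is the image of an element of $B^q$ killed by a power of $x$.} Let $\beta\in\ov E^q$. By \ref{E} and \ref{lift}, the restriction of $\beta$ to $K$ equals $\rho(\alpha)$ for some $\alpha\in U^q_M$. The class $\varphi_\alpha=\mu h$ of \ref{lift} is killed by a power of $x$, because $\Ext^q_R(M,M)$ has finite length. Let $\ov\varphi$ be its image in $\ov B$. Over $K$ we have
\[\ov\varphi\iota=\iota\mu h=i\pi h=i\alpha g=(i\beta p)\iota.\]
Composition with $\iota$ is the adjunction isomorphism $\ov B\cong\Ext_K(M,\ov F)$. So $\ov\varphi=i\beta p$, as required.

\emph{Step 3: an additive function.} Fix $q$ as in Step 2. Choose $\varphi_1,\dots,\varphi_c\in B^q$ and $N\geq 1$ such that $x^N\varphi_l=0$ and $\varphi_l$ has image $\ov\varphi_l=\chi_l^{q/2}\varepsilon$ in $B/xB\subseteq\ov B$. Consider graded $B/xB$-bimodules $X$ on which the two actions of $S$ agree and which are finitely generated over $S$. Put
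\[X^\flat=\sum_{l,l'}\ov\varphi_lX\ov\varphi_{l'}\qquad\text{and}\qquad h_X(j)=\dim_k(X^\flat)^j.\]
As $\fn\ov\varphi_l=0$, the module $X^\flat$ is finitely generated over $k[\chi_1,\dots,\chi_c]$. After inverting $\chi_l$, the idempotent $\varepsilon=\ov\varphi_l/\chi_l^{q/2}$ lies in $(B/xB)[\chi_l^{-1}]$, and $X^\flat[\chi_l^{-1}]=\varepsilon X[\chi_l^{-1}]\varepsilon$. Thus $(-)^\flat$ takes a short exact sequence to a complex whose homology is killed by a power of each $\chi_l$. It follows that $h_X(j)$ is additive on short exact sequences for $j\gg0$. Note also that $h_{\ov B}(j)=\dim_k\ov E^j$ for $j\gg0$.

\emph{Step 4: the count.} For each $r\geq0$ there is an exact sequence
\[0\to\frac{Z\cap x^rB}{Z\cap x^{r+1}B}\to\frac{x^rB}{x^{r+1}B}\xrightarrow{\ x\ }\frac{x^{r+1}B}{x^{r+2}B}\to0.\]
Each $\varphi_l$ kills $x^NB$. Summing over $r=0,\dots,N-1$, we find that $h_{B/xB}$ and $h_Z$ agree in large degrees. So \eqref{e3} gives
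\[\dim_k\ov E^j=h_Z(j)+h_Z(j+1)\qquad\text{for }j\gg0.\]
Let $j$ be a large multiple of $s$. By Step 2, $\varepsilon\ov B^j\varepsilon$ maps to zero in $Z^{j+1}$. Since $Z^\flat$ is the image of $\ov B^\flat\subseteq\varepsilon\ov B\varepsilon$, we get $h_Z(j+1)=0$. Therefore
\[\dim_k\ov E^j=h_Z(j)\leq\dim_k\ov E^{j-1}.\]
However, $\dim_k\ov E^j-\dim_k\ov E^{j-1}$ is the coefficient of $z^j$ in $(1+z)^{e-2}/(1-z^2)^{c-1}$. This is positive, as $j$ is even and $c\geq2$, a contradiction.
\end{proof}

\begin{chunk}\label{pir}
Let $A=D/(z^a)$, where $D$ is a discrete valuation ring with uniformizer $z$. For $0<b<a$ and $n\geq1$, the module $\Ext^n_A(A/(z^b),A/(z^b))$ has length $\min\{b,a-b\}$. So an $A$-module with one vanishing self-extension in positive degree is free.
\end{chunk}

\begin{proof}[Proof of Theorem \ref{thm2}]
The hypotheses pass to the completion, so we may assume that we are in the situation of \ref{setup}. We must prove (ii). Put $s=n-1$, so that $U^s_M=U^s$. If $e=1$, then $M$ is free by \ref{pir} and $R$ is self-injective, which contradicts $\theta\neq0$. Hence $e\geq2$. Extend $\xi$ to a basis $\eta_1,\dots,\eta_{e-1},\xi$ of $U^1=E^1=\Lambda^1$.

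We first show that the hypothesis on the punctured spectrum holds automatically when $n=2$. In that case, for $\eta,\eta'\in U^1$ we have $\eta\eta'g=g\varphi_\eta\varphi_{\eta'}=0$, since $\varphi_\eta\varphi_{\eta'}\in\Ext^2_R(M,M)$. So $\eta\eta'\xi=0$, and passing to $\Lambda$ shows that $e=2$. Then $R_\fp$ is a ring as in \ref{pir} for each $\fp\neq\fm$, and $M_\fp$ is free.

Now let $n\geq2$ be arbitrary. Suppose $s$ is odd. By \ref{E}(ii) there are $\beta_l\in U^s$ with $\rho(\beta_l)=\chi_1^{(s-1)/2}\eta_l$. The product $\alpha=\beta_1\cdots\beta_{e-1}$ has degree $(e-1)s\geq d$, and $\theta\alpha g=0$ by \ref{lift}. But $\rho(\alpha\xi)$ is a power of $\chi_1$ times $\eta_1\cdots\eta_{e-1}\xi$. This contradicts Proposition \ref{trace}. So $s$ is even, that is, $n$ is odd.

Suppose $e$ is odd. Choose $N$ such that the degree $q$ of $\chi_1^N\eta_1\cdots\eta_{e-1}$ is a multiple of $s$ with $q\geq d$. By \ref{E} and \ref{lift}, this element equals $\rho(\alpha)$ for some $\alpha\in U^q_M$. This again contradicts Proposition \ref{trace}. So $e$ is even.

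Finally, $c=1$ by Proposition \ref{count}. Thus $R$ is a hypersurface of odd dimension $e-1$.
\end{proof}

\begin{rmk}
The hypothesis on the punctured spectrum always holds over an isolated singularity. For even $n$ it also holds if $R_\fp$ is a complete intersection for each $\fp\neq\fm$. This is because, over a complete intersection, a module with a vanishing self-extension of positive even degree has finite projective dimension \cite[4.2]{AB1}.
\end{rmk}

Below we use the fact that minimal free resolutions over a hypersurface $R$ are periodic of period two, with constant Betti numbers, after $\dim(R)+1$ steps \cite{Ei}.

\begin{proof}[Proof of Corollary \ref{cor}]
The case $n=1$ of (i) is part of Theorem \ref{thm1}, so let $n\geq2$. In both cases $M$ is locally free on the punctured spectrum. Suppose $R$ is not regular. By Theorem \ref{thm2}, $R$ is a hypersurface of odd dimension and $n\geq3$ is odd. To reach a contradiction it suffices, by the same theorem, to find a positive even $j$ with $\Ext^j_R(M,M)=0$.

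(i) Here $\dim(R)=1$. Writing $\ell$ for length, consider the Herbrand difference \cite{Bu}
\[\delta(N)=\ell(\Ext^{n+1}_R(M,N))-\ell(\Ext^n_R(M,N)).\]
By periodicity, $\delta$ is additive on short exact sequences, and $\delta(k)=\delta(R)=0$. Since $M$ has rank, it contains a free submodule of finite colength. So $\delta(M)=0$, and $\Ext^{n+1}_R(M,M)=0$.

(ii) We use Jothilingam's argument \cite{Jo}. Over a hypersurface containing a field, if $L$ has finite length and $\Tor_i^R(X,L)=0$, then $\Tor^R_j(X,L)=0$ for all $j\geq i$ \cite[2.4]{HW}. Let $X=\Tr\Omega^nM$ be the Auslander transpose of the $n$th syzygy. Then $\Tor_1^R(X,-)$ is the stable Hom functor $\underline{\Hom}_R(\Omega^nM,-)$ \cite[3.9]{Yo}. So $\Tor_2^R(X,R/M)\cong\Tor^R_1(X,M)$ is a quotient of $\Ext^n_R(M,M)=0$. It follows that
\[\underline{\Hom}_R(\Omega^nM,\Omega^nM)\cong\Tor_1^R(X,\Omega^nM)\cong\Tor^R_{n+2}(X,R/M)=0.\]
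Thus $\Omega^nM$ is free, and $\Ext^j_R(M,M)=0$ for all $j>n$.
\end{proof}

We finish the section by showing that alternative (ii) of Theorem \ref{thm2} occurs.

\begin{chunk}[\cite{Bu}]\label{sing}
Let $R$ be Gorenstein and $n>\dim(R)-\depth(M)$. Then $\Ext^n_R(M,M)$ equals the corresponding group of morphisms in the singularity category of $R$. In that category, a map of modules whose kernel and cokernel have finite projective dimension is an isomorphism.
\end{chunk}

\begin{eg}\label{eg3}
Let $R=k[\![t,u,v,w]\!]/(u^2-ut^2-vw)$. This is a three-dimensional isolated singularity, hence a normal domain. We claim that $I=(u^2,v^2,tuv)$ is a Burch ideal and that $\Ext^n_R(I,I)=0$ for all odd $n\geq3$.

We have $\fm uv\subseteq I$, as $uvw=u^2(u-t^2)$. If $tuv$ were in $\fm I$, then it would lie in the ideal $(u^2,v^2,ut^2+vw)$ of $k[\![t,u,v,w]\!]$. Giving $t$ degree $1$ and $u,v,w$ degree $2$ shows that it does not. So $I$ is Burch.

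The ideal $P=(u,v)$ is maximal Cohen--Macaulay, and $\End_R(P)=R$. There is an exact sequence
\[0\to R\to P^{\oplus2}\to\Hom_R(\Omega P,P)\to\Ext^1_R(P,P)\to0,\]
whose last term has finite length. The depth lemma gives $\Ext^1_R(P,P)=0$. By periodicity, $\Ext^n_R(P,P)=0$ for all odd $n$.

Put $L=(u,v)^2$. The map $(a,b)\mapsto va-ub$ gives an exact sequence $0\to R\to P^{\oplus2}\to L\to0$, so $\depth(L)\geq2$. Over the domain $\ov R=R/tR$, the module $L/tL$ has positive depth and is locally free of rank one on the punctured spectrum. It is therefore torsion-free, and the natural map $L/tL\to\ov R$ is injective. As $tL\subseteq I\subseteq L$, we obtain
\[I/tL\cong(vw,v^2)\ov R\cong(v,w)\ov R.\]
This module has finite projective dimension over $R$, since $t,v,w$ is a regular sequence. Hence $I\cong tL\cong L\cong P^{\oplus2}$ in the singularity category. As $\depth(I)\geq1$, the claim follows from \ref{sing}.
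\end{eg}

\begin{eg}\label{egd}
Let $d=2r+1$ with $r\geq0$, let $k=\mathbb C$, and consider the isolated singularity
\[R=k[\![t,u,v_1,\dots,v_r,w_1,\dots,w_r]\!]\big/\big(u^2-ut^2-\textstyle\sum_iv_iw_i\big).\]
We construct a Burch module $M$ with $\Ext^n_R(M,M)=0$ for all odd $n\geq d$.

Apply Kn\"orrer's functor \cite{Kn} $r$ times to the matrix factorization $(u,u-t^2)$, and let $X_0$ be the resulting maximal Cohen--Macaulay $R$-module. The functor is an equivalence of stable categories. So $\Ext^n_R(X_0,X_0)=0$ for all odd $n$, as this is clear for $r=0$. For the same reason, $X_0/tX_0$ is the only indecomposable nonfree maximal Cohen--Macaulay module over $\ov R=R/tR$. Taking a maximal Cohen--Macaulay approximation of $k$ over $\ov R$ \cite{AuBu}, we find a module $X=X_0^{\oplus a}\oplus R^{\oplus b}$ and an exact sequence
\[0\to Y\to\ov X\to k\to0,\qquad\text{where }\ov X=X/tX\text{ and }\pd_{\ov R}(Y)<\infty.\]
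Let $M$ be the kernel of $X\to k$. Then $M/tX=Y$, so $M\cong X$ in the singularity category, and the vanishing follows from \ref{sing}.

The matrix presenting $X$ involves $t$ only through $t^2$. So $X/t^2X=\ov X\oplus t\ov X$ as a module over $R/t^2R=\ov R[t]/(t^2)$. The image of $M$ there is $Y\oplus t\ov X$, and the image of $\fm M$ lies in $Y\oplus tY$. Hence $tX\nsubseteq\fm M$. As $\fm X\subseteq M$, the module $M$ is Burch.
\end{eg}

\section{Proof of Theorem \ref{thm3}}

The proof rests on an inequality of lengths. For quotients by monomial ideals, it is the correlation inequality of Harris and Kleitman for order ideals in a product of chains; see \cite{Kl} for the Boolean case.

\begin{prop}\label{corr}
Let $A=k[y_1,\dots,y_c]/(y_1^{a_1},\dots,y_c^{a_c})$, and let $N$ and $Y$ be $A$-modules. Then
\[\ell(N\otimes_AY)\,\ell(A)\geq\ell(N)\,\ell(Y)\qquad\text{and}\qquad\ell(\Hom_A(N,Y))\,\ell(A)\geq\ell(N)\,\ell(Y).\]
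\end{prop}

\begin{proof}
The second inequality follows from the first by Matlis duality. We may assume that $k$ is algebraically closed. Put $W=N\otimes_kY$. Let $y_i$ and $z_i$ denote the actions of the $i$th variable on the first and on the second factor. For $\lambda\in(k^\times)^c$ set
\[b(\lambda)=\dim_k W/(y_1-\lambda_1z_1,\dots,y_c-\lambda_cz_c)W.\]
This is the corank of a matrix depending polynomially on $\lambda$, so it takes its minimum value $b_0$ on a dense open set. In particular $b_0\leq b(1,\dots,1)=\ell(N\otimes_AY)$.

Choose $\lambda$ such that $b(\zeta_1\lambda_1,\dots,\zeta_c\lambda_c)=b_0$ whenever $\zeta_i^{a_i}=1$ for all $i$. On $W$ we have
\[0=y_i^{a_i}-\lambda_i^{a_i}z_i^{a_i}=\prod_\zeta(y_i-\zeta\lambda_iz_i),\]
where $\zeta$ runs over the $a_i$th roots of unity, with multiplicity. For commuting operators $u,v$ on a finite-dimensional space $W'$ one has $\dim W'/uvW'\leq\dim W'/uW'+\dim W'/vW'$. Applying this to each of the $c$ products in turn gives $\dim_kW\leq a_1\cdots a_c\,b_0=\ell(A)\,b_0$.
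\end{proof}

The opening length computation below is the one used for ideals in \cite{CGI}.

\begin{proof}[Proof of Theorem \ref{thm3}]
The ring $R$ is a complete intersection of dimension one. Let $M$ be rigid and torsion-free of rank $r$, and put $A=R/xR$ and $N=M/xM$. Rigidity gives $\End_A(N)\cong\End_R(M)/x\End_R(M)$. Since $M$ and $\End_R(M)$ are torsion-free of ranks $r$ and $r^2$, we have
\[\ell(N)=r\,\ell(A)\qquad\text{and}\qquad\ell(\End_A(N))=r^2\ell(A).\]

Let $0\to N\to Y\to N\to0$ be an exact sequence of $A$-modules. Proposition \ref{corr} yields
\[\ell(\Hom_A(N,Y))\geq2r^2\ell(A)=2\,\ell(\End_A(N)).\]
So $\Hom_A(N,Y)\to\End_A(N)$ is onto, and the sequence splits. Thus
\[\Ext^1_R(M,N)\cong\Ext^1_A(N,N)=0.\]
It follows that $x$ acts injectively on $\Ext^2_R(M,M)$. This module has finite length, because $M$ has rank, and hence it is zero. By \cite[4.2]{AB1}, $M$ has finite projective dimension. Being maximal Cohen--Macaulay, it is free.
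\end{proof}

\end{document}
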